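# Exact conditions for the consistency of M-estimators in triangular arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Segers and Staud proved strong consistency of M-estimators in rowwise independent triangular arrays, assuming a compact parameter space, an upper semicontinuous criterion and $L^2$-stochastic domination. We replace their hypotheses by a condition on the criterion and a condition on the array, and prove that each is necessary and sufficient given the other. No compactness, continuity or common envelope is assumed. We then prove strong consistency of the global maximum likelihood estimator in generalized extreme value (GEV) regression with unrestricted coefficients. This extends to block maxima, where we find the exact growth condition on the block size.

## 1. Previous results and what is new

Let $Z_{n,i}\sim P_{n,i}$, $1\le i\le n$, take values in a separable metric space $\mathcal Z$ and be independent within each row. For a criterion $m_\eta:\mathcal Z\to[-\infty,\infty)$, $\eta\in H$, write
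$$\bar P_n=\frac1n\sum_iP_{n,i},\qquad \mathbb P_n=\frac1n\sum_i\delta_{Z_{n,i}},\qquad M_n(\eta)=\mathbb P_nm_\eta .$$
We abbreviate "upper semicontinuous" to usc.

The main theorem of Bücher, Segers and Staud [BSS, Theorem 2.1] assumes the following.

* **(B1)** $\bar P_n\to P$ weakly.
* **(B2)** $H$ is a compact metric space and $m$ is jointly usc.
* **(B3)** $Pm_\eta$ exists and has a unique, finite maximum at $\eta_0$, and $m_{\eta_0}$ is $P$-a.e. continuous.
* **(B4)** Each $\eta\ne\eta_0$ is the centre of a closed ball $B$ with $Pm_B^+<\infty$, where $m_B=\sup_{\eta'\in B}m_{\eta'}$. For large $n$, the variables $m_B^+(Z_{n,i})$ and $|m_{\eta_0}(Z_{n,i})|$ are stochastically dominated by a square-integrable variable.

It concludes that $\hat\eta_n\to\eta_0$ a.s. whenever $M_n(\hat\eta_n)\ge M_n(\eta_0)-o(1)$ a.s. With uniform integrability in place of domination, weak consistency holds [BSS, Theorem 2.2].

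For i.i.d. data, Wald's method [W] was extended to noncompact spaces by Huber [H], who rescales the criterion, and by Perlman [P], who groups observations and also gives converse results. Necessary and sufficient conditions for location-type regression are in [BLV]. Sufficient conditions for epi-convergence under varying measures are in [FKR].

For extreme value models, the best results I know are these.

* [BSS] treat GEV regression with compact parameter and covariate spaces.
* Reverbel and Segers [RS] remove compactness for exact Fréchet regression with log-linear scale. They prove weak consistency and asymptotic normality for i.i.d. data.
* Dombry [D] proves that a consistent *local* maximizer of the GEV likelihood exists for $n$ block maxima when the block size satisfies $r_n/\log n\to\infty$.
* Zhang and Shaby [ZS] prove global optimality and uniqueness for exact i.i.d. GEV samples without covariates.

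**New results.** Theorem 1 contains Theorems 2.1 and 2.2 of [BSS] and has a converse for each of its hypotheses. In particular, it shows that a rescaling of Huber's type is necessary as well as sufficient. Theorem 6 removes compactness from GEV regression and strengthens the consistency theorem of [RS]. Theorem 7 replaces Dombry's local maximizer by the global one, allows covariates, and shows that $\liminf r_n/\log n>0$ is the exact distribution-free condition on the block size.

The converses in Theorem 1 concern classes of criteria and of arrays. A single criterion may still be consistent on a single array outside these classes. In Theorems 6 and 7 the shape parameter has an arbitrary fixed upper bound. Some bound is needed, since the likelihood is otherwise unbounded [ZS].

## 2. The main theorem

Fix a Borel probability measure $P$ on $\mathcal Z$.

A **problem** consists of a set $H$, a point $\eta_0\in H$, a set $A\subset H\setminus\{\eta_0\}$, and arbitrary functions $m_\eta:\mathcal Z\to[-\infty,\infty)$ with $m_{\eta_0}$ finite. Put $g_\eta=m_\eta-m_{\eta_0}$.

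An **array** is a family of laws $(P_{n,i})$. A **realization** is a rowwise independent family $Z_{n,i}\sim P_{n,i}$ on one probability space. As in [BSS], the dependence between rows is arbitrary.

We consider estimators $\hat\eta_n$ such that $\{\hat\eta_n\in A\}$ is measurable and
$$M_n(\hat\eta_n)\ge M_n(\eta_0)-\Delta_n\quad\text{a.s.}$$
for random variables $\Delta_n\ge0$. On a given array, the problem is called

* **strongly consistent** if, in every realization, $\Delta_n\to0$ a.s. implies that a.s. $\hat\eta_n\notin A$ for all large $n$;
* **weakly consistent** if, in every realization, $\Delta_n\to0$ in probability implies $\Pr(\hat\eta_n\in A)\to0$.

The usual notions follow by taking $A=\{\eta:d(\eta,\eta_0)\ge\varepsilon\}$ for each $\varepsilon>0$.

A **gauge** is a Borel function $G:\mathcal Z\to[1,\infty)$ that is usc at $P$-a.e. point and has $PG<\infty$. The gauge may be chosen to suit $A$.

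### The condition on the problem

For a sequence of functions $f_j$ on $\mathcal Z$, define
$$f^*(z)=\limsup_{j\to\infty,\ z'\to z}f_j(z')=\inf_k\ \sup\{f_j(z'):j\ge k,\ d(z',z)<1/k\}.$$
This function is usc. If all $f_j\le G$, then $f^*\le G$ a.e., so $Pf^*$ exists in $[-\infty,\infty)$.

**(S)** There is a function $b:A\to[1,\infty]$ with $g_\eta\le b(\eta)G$ for all $\eta\in A$, such that every sequence in $A$ has a subsequence $(\eta_j)$ for which $f_j=g_{\eta_j}/b(\eta_j)$ satisfies $Pf^*<0$.

Here $t/\infty=0$ for real $t$, and $(-\infty)/\infty=-\infty$.

### The conditions on the array

**(W)** $\bar P_n\to P$ weakly.

**(U)** $\lim_{K\to\infty}\limsup_n\bar P_n[(G\wedge n)1\{G>K\}]=0$.

**(J)** For every $\varepsilon>0$, both $\sum_nn\bar P_n(G>\varepsilon n)$ and $\sum_n\chi_n(\varepsilon)$ are finite, where
$$\chi_n(\varepsilon)=\inf_{t\ge0}\ e^{-6\varepsilon t}\prod_{i=1}^nP_{n,i}\exp\Big(\frac tn\,G\,1\{n^{1/3}<G\le\varepsilon n\}\Big).$$

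Section 4 gives simple sufficient conditions for (J).

**Theorem 1.** *Fix $P$ and a gauge $G$.*

**(a)** *A problem satisfying (S) is weakly consistent on every array satisfying (W) and (U). It is strongly consistent on every array satisfying (W), (U) and (J).*

**(b)** *Suppose a problem does not satisfy (S) with the choice $b(\eta)=\max\{1,\sup_zg_\eta(z)/G(z)\}$. Then it is neither weakly nor strongly consistent on some array satisfying (W), (U) and (J).*

**(c)** *If every problem satisfying (S) is weakly consistent on a given array, then that array satisfies (W) and (U). If every such problem is strongly consistent on it, then it satisfies (W), (U) and (J).*

## 3. Proof of Theorem 1

An *empirical measure* is a finitely supported probability measure with rational weights. For such measures, write $Q_j\to_GP$ if $Q_j\to P$ weakly and
$$\lim_{K\to\infty}\limsup_jQ_j[G1\{G>K\}]=0 .$$
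Also put
$$T_n=\mathbb P_n[G1\{G>n^{1/3}\}],\qquad \lambda_n=\bar P_n[(G\wedge n)1\{G>n^{1/3}\}].$$
Condition (U) implies $\lambda_n\to0$.

### Three lemmas

The first lemma is a form of Fatou's lemma for varying measures [FKL].

**Lemma 2.** *If $Q_j\to_GP$ and $f_j\le G$, then $\limsup_jQ_jf_j\le Pf^*$.*

*Proof.* Fix $K>0$, and let $\phi_k$ be the smallest usc majorant of $\sup_{j\ge k}(f_j\wedge K)$. Then $\phi_k\le K$ and $\phi_k\downarrow f^*\wedge K$. The portmanteau theorem gives $\limsup_jQ_j(f_j\wedge K)\le P\phi_k$ for each $k$. By monotone convergence, this upper limit is at most $Pf^*$. Now use $f_j\le f_j\wedge K+G1\{G>K\}$ and let $K\to\infty$. ∎

**Lemma 3.** *Assume (W) and (U). In every realization, $T_n\to0$ in probability. Moreover, almost surely, $\mathbb P_n\to_GP$ along every subsequence on which $T_n\to0$.*

*Proof.* The first claim follows from $\mathsf E(T_n\wedge1)\le\lambda_n$.

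Since $\mathcal Z$ is separable, a countable family of bounded continuous functions $\phi$ determines weak convergence. By Hoeffding's inequality and the Borel–Cantelli lemma, almost surely
$$(\mathbb P_n-\bar P_n)\phi\to0,\qquad(\mathbb P_n-\bar P_n)[G1\{K<G\le n^{1/3}\}]\to0$$
for all these $\phi$ and all integers $K\ge1$. For the second limit, a deviation of size $s$ has probability at most $2\exp(-2s^2n^{1/3})$.

On this event $\mathbb P_n\to P$ weakly, and
$$\mathbb P_n[G1\{G>K\}]\le\bar P_n[(G\wedge n)1\{G>K\}]+T_n+o(1).$$
The claim follows from (U). ∎

The next criterion is in the spirit of Nagaev's conditions for the strong law [N]. The stopping argument is Hoffmann-Jørgensen's [HJ].

**Lemma 4.** *Condition (J) holds if and only if $\sum_n\Pr(T_n>\varepsilon)<\infty$ for every $\varepsilon>0$.*

*Proof.* A union bound and the exponential Markov inequality give
$$\Pr(T_n>6\varepsilon)\le n\bar P_n(G>\varepsilon n)+\chi_n(\varepsilon),$$
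so (J) implies summability.

Conversely, assume summability. Once $\varepsilon n\ge n^{1/3}$, independence gives
$$\Pr(T_n>\varepsilon)\ge1-\exp\{-n\bar P_n(G>\varepsilon n)\}.$$
Hence the first series in (J) converges.

Put $\pi_n=\Pr(T_n>\varepsilon)+2^{-n}$ and take $n$ so large that $\pi_n\le1/4$. The variable
$$S=\mathbb P_n[G1\{n^{1/3}<G\le\varepsilon n\}]\le T_n$$
is a sum of independent terms in $[0,\varepsilon]$. The first partial sum that exceeds $\varepsilon$ is at most $2\varepsilon$. Conditioning on its index gives
$$\Pr(S>s+2\varepsilon)\le\pi_n\Pr(S>s),\qquad s\ge0 .$$
Thus $\Pr(S>2j\varepsilon)\le\pi_n^j$ for all integers $j\ge0$. Choose $t$ with $e^{2\varepsilon t}=\pi_n^{-1/2}$. Then
$$\chi_n(\varepsilon)\le e^{-6\varepsilon t}\,\mathsf Ee^{tS}\le\pi_n^{3/2}\sum_{j\ge0}\pi_n^{-(j+1)/2}\pi_n^j\le2\pi_n,$$
which is summable. ∎

### Proof of (a)

We first show that, under (S),
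$$Q_j\to_GP\quad\Longrightarrow\quad\limsup_j\ \sup_{\eta\in A}Q_jg_\eta<0.\tag{1}$$
Otherwise, after passing to a subsequence, there are $\eta_j\in A$ with $Q_jg_{\eta_j}\ge-1/j$. The functions $f_j=g_{\eta_j}/b(\eta_j)$ then satisfy $f_j\le G$ and $Q_jf_j\ge-1/j$. This includes the case $b(\eta_j)=\infty$, where $Q_jf_j=0$. By Lemma 2, every subsequence has $Pf^*\ge0$, contradicting (S).

Under (W), (U) and (J), Lemmas 3 and 4 give $\mathbb P_n\to_GP$ a.s. Strong consistency follows from (1).

Under (W) and (U), suppose $\Delta_n\to0$ in probability. Every subsequence has a further subsequence on which $T_n\to0$ and $\Delta_n\to0$ a.s. Along it, $1\{\hat\eta_n\in A\}\to0$ a.s., by Lemma 3 and (1). Hence $\Pr(\hat\eta_n\in A)\to0$. ∎

### Proof of (b)

Put $f_\eta=g_\eta/b(\eta)$, with $b$ as in the statement. By assumption there is a sequence $(\eta_j)$ in $A$ all of whose subsequences have $Pf^*\ge0$.

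*Step 1: empirical measures on which the rescaled contrast is nearly nonnegative.* We use the diagonal argument behind the compactness theorem of Γ-convergence [DM]. Pass to a subsequence such that
$$s(O)=\lim_j\ \sup_Of_{\eta_j}\in[-\infty,\infty]$$
exists for every $O$ in a countable base of $\mathcal Z$. For this subsequence, $s(O)\ge f^*(z)$ whenever $z\in O$. Also $f^*$ is integrable, since $f^*\le G$ a.e. and $Pf^*\ge0$.

By the strong law, almost every i.i.d. sequence $z_1,z_2,\dots$ from $P$ has the following properties, where $R_l=l^{-1}\sum_{i\le l}\delta_{z_i}$:

* $R_l\to_GP$ and $R_lf^*\to Pf^*$;
* $f^*(z_i)$ is finite and $G$ is usc at $z_i$, for every $i$.

Fix such a sequence. For $i\le l$, choose a basic neighbourhood $O_{l,i}$ of $z_i$, of diameter less than $1/l$, on which $G\le2G(z_i)$. For a sufficiently large $j=j(l)$, each of these $l$ sets contains a point $z_{l,i}$ with
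$$f_{\eta_{j(l)}}(z_{l,i})\ge f^*(z_i)-1/l .$$
Put $\theta_l=\eta_{j(l)}$ and $Q_l=l^{-1}\sum_i\delta_{z_{l,i}}$. Testing against bounded Lipschitz functions shows that $Q_l\to P$ weakly. Also
$$Q_l[G1\{G>K\}]\le2R_l[G1\{G>K/2\}].$$
So $Q_l\to_GP$, and $Q_lf_{\theta_l}\ge-\varepsilon_l$ for some positive $\varepsilon_l\to0$.

*Step 2: removing the rescaling.* We construct empirical measures $Q_l'\to_GP$ with $Q_l'g_{\theta_l}\ge-\varepsilon_l$.

The number $a=Q_lg_{\theta_l}$ is finite, because $Q_lf_{\theta_l}>-\infty$. If $b(\theta_l)=1$ or $a\ge0$, take $Q_l'=Q_l$.

Otherwise $b(\theta_l)=\sup_z g_{\theta_l}(z)/G(z)$ and $0<|a|\le b(\theta_l)\varepsilon_l$. Whether $b(\theta_l)$ is finite or infinite, there is therefore a point $z$ with
$$g_{\theta_l}(z)\ge\frac{|a|\,G(z)}{2\varepsilon_l}.$$
Choose a rational $t$ with $2\varepsilon_l\le tG(z)\le3\varepsilon_l$, and put $Q_l'=(Q_l+t\delta_z)/(1+t)$. Then $Q_l'g_{\theta_l}\ge0$. Since $t\le tG(z)\le3\varepsilon_l$, we still have $Q_l'\to_GP$.

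*Step 3: the array.* Choose $n_1<n_2<\cdots$ so that $Q_l'$ is the empirical measure of $n_l$ points, and let these points form row $n_l$. Let every other row $n$ be $z_1,\dots,z_n$.

This deterministic array has $\bar P_n=\mathbb P_n\to_GP$, so (W) and (U) hold. Also $T_n\to0$, so (J) holds by Lemma 4.

Let $\hat\eta_{n_l}=\theta_l$, and let $\hat\eta_n=\eta_0$ in the other rows. This estimator is admissible with a deterministic $\Delta_n\to0$, and it lies in $A$ infinitely often. ∎

### Proof of (c)

Let $\phi$ be bounded and continuous, or let $\phi=(G-K)^+$ with $K>0$. For $\varepsilon>0$, consider the problem
$$H=\{\eta_0,\eta_1\},\qquad A=\{\eta_1\},\qquad m_{\eta_0}=0,\qquad m_{\eta_1}=\phi-P\phi-\varepsilon .$$
Since $\phi$ is a.e. usc, (S) holds with a finite constant $b$ and $Pf^*=-\varepsilon/b$.

Use a realization with independent rows, and the maximizer that equals $\eta_1$ exactly when $\mathbb P_n\phi>P\phi+\varepsilon$. Either hypothesis of (c) gives
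$$\Pr(\mathbb P_n\phi>P\phi+\varepsilon)\to0.\tag{2}$$
Under strong consistency these probabilities are summable, by the second Borel–Cantelli lemma.

*Condition (W).* Apply (2) to $\pm\phi$ for bounded continuous $\phi$. Then $\mathbb P_n\phi\to P\phi$ in probability, and bounded convergence gives $\bar P_n\phi\to P\phi$.

*Condition (U).* The variable
$$S_n=\mathbb P_n[(G\wedge n)1\{G>2K\}]\le2\mathbb P_n(G-K)^+$$
is a sum of independent terms in $[0,1]$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\mathsf Ee^{-S_n}\le e^{-\mathsf ES_n/2}$. By (2), $\liminf_n\mathsf Ee^{-S_n}\ge e^{-2P(G-K)^+}$. Hence $\limsup_n\mathsf ES_n\le4P(G-K)^+$, which tends to $0$ as $K\to\infty$.

*Condition (J).* For large $n$ we have $T_n\le2\mathbb P_n(G-K)^+$. Under strong consistency, therefore,
$$\sum_n\Pr\big(T_n>2P(G-K)^++2\varepsilon\big)<\infty$$
for all $K$ and $\varepsilon$. Lemma 4 gives (J). ∎

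## 4. Simple conditions, and the theorems of [BSS]

**Proposition 5.** *Under (U), either of the following implies (J).*

* **(J1)** *$\sum_nn\bar P_n(G>\varepsilon n)<\infty$ for all $\varepsilon>0$, and $\limsup_n\bar P_nG^p<\infty$ for some $p>1$.*
* **(J2)** *$\sum_{n\ge3}n\bar P_n(G>n/\log n)<\infty$.*

*Proof.* Let $s>0$, $t\ge0$ and $0<y\le1$. Convexity gives $e^{tx}\le1+xe^{ty}/y$ for $x\in[0,y]$. Truncating the summands of $T_n$ at $y$ therefore yields
$$\Pr(T_n>s)\le n\bar P_n(G>yn)+\exp\{-ts+\lambda_ne^{ty}/y\}.$$
Under (J1), $\lambda_n=O(n^{-a})$ with $a=(p-1)/3$. Take $y=\min(1,as/2)$ and $t=(a/y)\log n$.

Under (J2), take $y=1/\log n$ and $t=(3/s)\log n$, and use $\lambda_n\to0$.

In both cases the exponential term is $O(n^{-2})$, and Lemma 4 applies. ∎

**Theorem 1(a) contains Theorems 2.1 and 2.2 of [BSS].** Assume (B1)–(B4). After discarding finitely many rows, the set $\{m_{\eta_0}>-\infty\}$ has full measure under $P$ and every $P_{n,i}$. Restrict $\mathcal Z$ to this set, which preserves (W).

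Cover the compact set $A=\{\eta:d(\eta,\eta_0)\ge\varepsilon\}$ by finitely many balls $B_k$ from (B4), and put
$$G=1+|m_{\eta_0}|+\sum_km_{B_k}^+ .$$
By compactness each $m_{B_k}$ is usc and never $+\infty$, so $G$ is a gauge. Also $g_\eta\le G$ for $\eta\in A$.

Every sequence in $A$ has a subsequence converging to some $\eta\in A$. Along it, with $b=1$, we have $f^*\le m_\eta-m_{\eta_0}$ at each continuity point of $m_{\eta_0}$. Thus (B3) gives (S).

Uniform integrability and $L^2$-domination are both preserved by finite sums. The former gives (U), and the latter gives (U) and (J1).

**I.i.d. rows.** If all $P_{n,i}=P$, then (J) is equivalent to $PG^2<\infty$, as in the Hsu–Robbins–Erdős theorem. Indeed, the first series in (J) converges exactly in that case, and then (J1) holds.

**No condition on $\bar P_n$ alone can replace (J).** Let $\mathcal Z=[1,\infty)$, $G(z)=z$ and $P=\delta_1$. For $n\ge2$, put $k_n=\lceil\sqrt{\log n}\,\rceil$ and
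$$\bar P_n=(1-n^{-1})\delta_1+n^{-1}\delta_{n/k_n}.$$
Then (W) and (U) hold, and the first series in (J) converges.

If each row is deterministic, then $T_n\to0$ and (J) holds, although $\bar P_nG^p\to\infty$ for every $p>1$. If each row is i.i.d. with law $\bar P_n$, then for large $n$
$$\Pr(T_n\ge1)\ge\binom n{k_n}n^{-k_n}(1-n^{-1})^{n-k_n}\ge e^{-1}k_n^{-k_n}=n^{-o(1)},$$
and (J) fails.

## 5. GEV regression with unrestricted coefficients

For $u>0$, put
$$q_\xi(u)=\int_u^1s^{-\xi-1}\,ds .$$
This equals $(u^{-\xi}-1)/\xi$ for $\xi\neq0$, and $-\log u$ for $\xi=0$. If $E$ has the unit exponential law $\mathrm{Exp}$, then $q_\xi(E)$ is standard GEV with shape $\xi$. Its density satisfies
$$p_\xi(q_\xi(u))=u^{1+\xi}e^{-u}$$
and vanishes off the range of $q_\xi$, except that we set $p_{-1}(1)=1$. The log-density with location $\mu$ and scale $e^s$ is
$$\ell(y;\mu,s,\xi)=-s+\log p_\xi\big(e^{-s}(y-\mu)\big).$$
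Set $\ell=-\infty$ when $\mu=\pm\infty$.

Fix any $\bar\xi>1$ and an increasing homeomorphism $h:\mathbb R\to(-1,\bar\xi)$, extended continuously to $[-\infty,\infty]$. A covariate $c=(x,v,w)\in\mathbb R^D$ consists of three vectors, which may have components in common. The criterion is
$$m_\eta(c,y)=\ell\big(y;\ \beta^\top x,\ \gamma^\top v,\ h(\zeta^\top w)\big),\qquad\eta=(\beta,\gamma,\zeta)\in\mathbb R^D .$$
Taking $w=1$ gives a constant shape. We assume the following.

**(X)** The covariates $c_{n,i}$ are deterministic, and their empirical laws $\Pi_n$ converge weakly to $\Pi$. Under $\Pi$, none of $x,v,w$ is concentrated on a proper linear subspace. Moreover $\lim_K\limsup_n\Pi_n[|v|1\{|v|>K\}]=0$.

**(Y)** The responses are $Y_{n,i}=y(c_{n,i},u_{n,i})$, where
$$y(c,u)=\beta_0^\top x+e^{\gamma_0^\top v}q_{h(\zeta_0^\top w)}(u).$$
The variables $u_{n,i}>0$ are rowwise independent and satisfy
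$$\max_i|\Pr(u_{n,i}\le t)-(1-e^{-t})|\to0\qquad\text{for each }t>0.$$
Their array satisfies (U) and (J) for the gauge $G_0(u)=1+u+|\log u|$.

In the exact GEV model the $u_{n,i}$ are unit exponential, so (Y) holds by Proposition 5.

**Theorem 6.** *Under (X) and (Y), almost surely, for every $\varepsilon>0$,*
$$\limsup_n\ \sup_{|\eta-\eta_0|\ge\varepsilon}\{M_n(\eta)-M_n(\eta_0)\}<0.\tag{3}$$
*Consequently, almost surely, the likelihood attains its global maximum over $\mathbb R^D$ for all large $n$, and every sequence with $M_n(\hat\eta_n)\ge M_n(\eta_0)-o(1)$ converges to $\eta_0$.*

Without covariates, Step 4 below verifies (S) with $b(\eta)=C+|\gamma|$, although $\sup_\eta m_\eta\equiv+\infty$. With covariates, we first enlarge the sample space.

*Proof.* **Step 1: a density bound.** Put $\kappa=1/(2\bar\xi)$. We claim that $p_\xi(z)(1+|z|)^{1+\kappa}$ is bounded on $[-1,\bar\xi]\times\mathbb R$. It suffices to consider $z=q_\xi(u)$.

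* If $u\ge1$, then $1+|z|\le u$, so the expression is at most $u^{2+\bar\xi+\kappa}e^{-u}$.
* If $u<1$ and $\xi\le-1/2$, then $0\le z\le2$ and $p_\xi(z)\le1$.
* If $u<1$ and $\xi>-1/2$, then $0\le z\le u^{-\xi^+}|\log u|$ and $1+\xi-(1+\kappa)\xi^+\ge1/2$. The expression is at most $u^{1/2}(1+|\log u|)^{1+\kappa}$.

Hence, for some $C\ge1$,
$$\ell(y;\mu,s,\xi)\le C-s-(1+\kappa)\log(1+e^{-s}|y-\mu|).\tag{4}$$

The map $(\xi,z)\mapsto p_\xi(z)$ is continuous on $[-1,\bar\xi]\times\mathbb R$ except at $(-1,1)$, near which it is at most $1$. It is therefore usc. With (4), this shows that $\ell$ is jointly usc, including at $\mu=\pm\infty$.

**Step 2: an event of probability one.** By Lemmas 3 and 4, almost surely the empirical laws of the $u_{n,i}$ converge to $\mathrm{Exp}$ in the sense $\to_{G_0}$.

Let $\mathcal B$ be the class of subsets of $\mathbb R^D$ defined by at most $D+2$ affine inequalities. By the Vapnik–Chervonenkis–Sauer lemma, $\mathcal B$ picks out at most polynomially many subsets of $c_{n,1},\dots,c_{n,n}$. Hoeffding's inequality, a union bound and the Borel–Cantelli lemma give, almost surely and for all rational $t>0$,
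$$\sup_{B\in\mathcal B}\Big|\frac1n\sum_i1_B(c_{n,i})\big(1\{u_{n,i}\le t\}-(1-e^{-t})\big)\Big|\to0.\tag{5}$$

Fix an outcome with both properties, and suppose (3) fails. Then there are $n_j\uparrow\infty$ and $\eta_j=(\beta_j,\gamma_j,\zeta_j)$ with
$$|\eta_j-\eta_0|\ge\varepsilon,\qquad M_{n_j}(\eta_j)\ge M_{n_j}(\eta_0)-1/j .$$

**Step 3: the enlarged space.** Let $Q_j$ be the empirical law, over row $n_j$, of the points
$$(c,\mu,\tau,u)=(c,\ \beta_j^\top x,\ \zeta_j^\top w,\ u)\in\mathbb R^D\times[-\infty,\infty]^2\times(0,\infty).$$
The marginals are tight, so along a subsequence $Q_j$ converges weakly to some $\tilde P$. Let $\Lambda$ be its $(c,\mu,\tau)$-marginal. The $c$-marginal of $\Lambda$ is $\Pi$.

The preimage of a lower orthant $O$ under $c\mapsto(c,\beta_j^\top x,\zeta_j^\top w)$ lies in $\mathcal B$. If $O$ has $\Lambda$-null boundary and $t$ is rational, (5) therefore gives
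$$\tilde P(O\times(0,t])=\Lambda(O)(1-e^{-t}).$$
Thus $\tilde P=\Lambda\otimes\mathrm{Exp}$.

The true log-density is the continuous function
$$m_0(c,u)=-\gamma_0^\top v+(1+h(\zeta_0^\top w))\log u-u .$$
Choose $C'$ so that $G=C'(|v|+G_0(u))$ is at least $1+|v|+|m_0|$. By (X) and Step 2, $G$ is a gauge for $\tilde P$, and $Q_j\to_G\tilde P$. Define
$$f_j(c,\mu,\tau,u)=\frac{\ell\big(y(c,u);\mu,\gamma_j^\top v,h(\tau)\big)-m_0(c,u)}{C+|\gamma_j|}.$$
By (4), $f_j\le G$, and by construction $Q_jf_j\ge-1/j$. Lemma 2 gives
$$\tilde Pf^*\ge0\quad\text{along every further subsequence.}\tag{6}$$

**Step 4: contradiction.** After passing to a subsequence, one of two cases occurs.

*Case 1: $|\gamma_j|\to\infty$ and $\gamma_j/|\gamma_j|\to\mathbf e$.* Since $\tilde P$ is a product and $y(c,\cdot)$ is injective, $y(c,u)\ne\mu$ at $\tilde P$-a.e. point. Near such a point, $|y-\mu|$ is bounded away from zero. There (4) gives, with a local constant $C''$,
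$$\ell\le C''-s-(1+\kappa)(-s)^+\le C''-\kappa|s| .$$
Hence $f^*\le-\kappa|\mathbf e^\top v|$ a.e. By (X), $\tilde Pf^*<0$, contradicting (6).

*Case 2: $\gamma_j\to\gamma$.* By upper semicontinuity,
$$(C+|\gamma|)f^*\le\ell\big(y(c,u);\mu,\gamma^\top v,h(\tau)\big)-m_0(c,u).$$
Integrate the right side over $u$. The result is $-\infty$ if $\mu$ is infinite. Otherwise it is minus the Kullback–Leibler divergence between two GEV laws. The GEV family is identifiable, so (6) forces
$$\mu=\beta_0^\top x,\qquad\gamma^\top v=\gamma_0^\top v,\qquad\tau=\zeta_0^\top w\qquad\Lambda\text{-a.s.}$$
By (X), $\gamma=\gamma_0$. Moreover, $(\beta_j-\beta_0)^\top x\to0$ in distribution under $\Pi_{n_j}$.

If $|\beta_j-\beta_0|$ stayed away from zero along a subsequence, any limit point $\mathbf e$ of $(\beta_j-\beta_0)/|\beta_j-\beta_0|$ along it would satisfy $\mathbf e^\top x=0$ $\Pi$-a.s. This contradicts (X), so $\beta_j\to\beta_0$. Likewise $\zeta_j\to\zeta_0$. Thus $\eta_j\to\eta_0$, a contradiction.

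This proves (3). A global maximizer exists for large $n$ because $M_n$ is usc and so attains its maximum on the compact ball $|\eta-\eta_0|\le1$. ∎

**Random designs and Fréchet regression.** Conditioning on the covariates extends Theorem 6 to the exact model with i.i.d. covariates. Apart from nondegeneracy, only $\mathsf E|v|<\infty$ is needed.

The model of [RS] is $\log Y=\beta^\top x-\alpha^{-1}\log E$. It is the submodel with $v=w=1$, scale $1/\alpha$ and shape $0$. Their estimator is therefore strongly consistent under their identifiability condition alone. The same holds for fixed designs satisfying (X).

## 6. Block maxima

Let $F$ lie in the max-domain of attraction of the standard GEV law with shape $\xi_0\in(-1,\bar\xi)$, with norming constants $a_r>0$ and $b_r$. Let $x_{n,i}\in\mathbb R^d$ have first coordinate $1$ and satisfy (X) with $v=w=1$. We observe
$$Y_{n,i}=\max_{t\le r_n}\,(\theta^\top x_{n,i}+X_{n,i,t}),\qquad i\le n,$$
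where, for each $n$, the $X_{n,i,t}$ are i.i.d. with law $F$, and $r_n\to\infty$.

We fit a GEV law with location $\beta^\top x$, scale $\sigma$ and shape $\xi$. The case $d=1$ is the setting of [D]. Let $\mathbf e_1$ be the first unit vector.

**Theorem 7.** *Suppose that*
$$\sum_nnF(y_0)^{r_n}<\infty\quad\text{for some }y_0\in\mathbb R.\tag{7}$$
*Then, almost surely, the likelihood has a global maximizer over $\mathbb R^d\times(0,\infty)\times(-1,\bar\xi)$ for all large $n$, and every sequence of global maximizers satisfies*
$$\hat\xi_n\to\xi_0,\qquad\frac{\hat\sigma_n}{a_{r_n}}\to1,\qquad\frac{\hat\beta_n-\theta-b_{r_n}\mathbf e_1}{a_{r_n}}\to0 .$$
*Condition (7) holds for every $F$ if $\liminf r_n/\log n>0$. It holds for every $r_n\to\infty$ if the support of $F$ is bounded below. If $\liminf r_n/\log n=0$, the conclusion fails for some $F$, already with $d=1$.*

*Proof.* By (7) and the Borel–Cantelli lemma, replacing $X_{n,i,t}$ by $X_{n,i,t}\vee y_0$ almost surely changes only finitely many rows of maxima. Since $F(y_0)<1$, it preserves the domain of attraction and the norming constants. We may therefore assume that the nondecreasing function $V(t)=F^{\leftarrow}(e^{-1/t})$ satisfies $V\ge y_0$.

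The maximum of $r$ observations has the law of $V(r/E)$. By convergence of types, we may choose any valid norming constants. We take $b_r=V(r)$ and specify $a_r$ below. Define $\psi_r$ by
$$q_{\xi_0}(\psi_r(s))=\frac{V(r/s)-V(r)}{a_r}.$$
We show that $\psi_r(s)\to s$ for each $s>0$, and that for some $t_0$,
$$\mathsf E\sup_{r\ge t_0}G_0(\psi_r(E))^2<\infty.\tag{8}$$
As in [D], we use standard Potter-type bounds [dHF, Appendix B].

*The case $\xi_0\ne0$.* Put $R=V-y_0+1$ if $\xi_0>0$, and $R=V(\infty)-V$ if $\xi_0<0$. Then $R$ is regularly varying with index $\xi_0$, and we may take $a_r=|\xi_0|R(r)$. Thus
$$\psi_r(s)=\frac{\rho(r/s)}{\rho(r)},\qquad\rho=R^{-1/\xi_0}.$$
The function $\rho$ is positive, bounded, nonincreasing and regularly varying with index $-1$. In particular $\psi_r(s)\to s$.

Potter's bounds give $t_0$ such that, for $r\ge t_0$,
$$s^2/2\le\psi_r(s)\le1\quad(s\le1),\qquad1\le\psi_r(s)\le2s^2\quad(1\le s\le r/t_0).$$
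For $s>r/t_0$, monotonicity gives
$$1\le\psi_r(s)\le\frac{\rho(0+)}{\rho(t_0)}\,\psi_r(r/t_0)\le Cs^2 .$$
So $G_0(\psi_r(s))\le C'(1+s^2+|\log s|)$, and (8) follows.

*The case $\xi_0=0$.* There is a slowly varying choice of $a_r$ for which $\log\psi_r(s)\to\log s$ and
$$|\log\psi_r(s)|\le C\max(s,1/s)^{1/4}\qquad\text{whenever }r\ge t_0\text{ and }r/s\ge t_0$$
[dHF, Theorem B.2.18]. For $s>r/t_0$,
$$0\le\log\psi_r(s)\le\log\psi_r(r/t_0)+\frac{V(t_0)-y_0}{a_r}\le C'r^{1/4}\le C''s^{1/4}.$$
Also $\psi_r(s)\le1$ for $s\le1$. Since $E^{-1/4}$ and $\exp(CE^{1/4})$ are square-integrable for every $C$, (8) follows.

*Consistency.* The standardized responses are
$$\frac{Y_{n,i}-\theta^\top x_{n,i}-b_{r_n}}{a_{r_n}}=q_{\xi_0}(u_{n,i}),$$
where $u_{n,i}$ has the law of $\psi_{r_n}(E)$. By (8) and Proposition 5, they satisfy (Y) with $\beta_0=0$, $\gamma_0=0$ and $h(\zeta_0)=\xi_0$. Theorem 6 and location-scale equivariance of the likelihood give the conclusion.

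*Block sizes.* If $r_n\ge c\log n$ eventually, for some $c>0$, choose $y_0$ with $F(y_0)\le e^{-3/c}$. If the support is bounded below, choose $y_0$ with $F(y_0)=0$. In both cases (7) holds.

For sharpness we quantify the obstruction noted in [D, Remark 1]. Suppose $\liminf r_n/\log n=0$. Choose $n_k\uparrow\infty$ with
$$\varepsilon_k:=n_k^{-1/(2r_{n_k})}\le2^{-k-1},\qquad k\ge1.$$
Let $F$ satisfy $1-F(y)=1/y$ for $y\ge2$, put mass $\varepsilon_k$ at $-r_{n_k}$ for each $k$, and put the remaining mass at $0$. Then $\xi_0=1$, and we may take $a_r=b_r=r$. Let $d=1$ and $\theta=0$.

In row $n_k$, each block maximum is at most $-r_{n_k}$ with probability at least $n_k^{-1/2}$. With probability tending to one, some block maximum in that row is therefore at most $-r_{n_k}$.

A consistent fit has lower endpoint $\hat\beta_n-\hat\sigma_n/\hat\xi_n=o(r_n)$, so it would give this observation density zero. It cannot be a global maximizer, because every Gumbel fit has positive likelihood. ∎

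## References

* **[BLV]** A. Berlinet, F. Liese, I. Vajda. Necessary and sufficient conditions for consistency of M-estimates in regression models with general errors. *J. Statist. Plann. Inference* 89 (2000).
* **[BSS]** A. Bücher, J. Segers, T. Staud. Consistency of M-estimators for non-identically distributed data: the case of fixed-design distributional regression. arXiv:2511.11067 (2025).
* **[D]** C. Dombry. Existence and consistency of the maximum likelihood estimators for the extreme value index within the block maxima framework. *Bernoulli* 21 (2015). Numbering follows arXiv:1301.5611.
* **[dHF]** L. de Haan, A. Ferreira. *Extreme Value Theory: An Introduction.* Springer, 2006.
* **[DM]** G. Dal Maso. *An Introduction to Γ-Convergence.* Birkhäuser, 1993.
* **[FKL]** E. Feinberg, P. Kasyanov, Y. Liang. Fatou's lemma for weakly converging measures under the uniform integrability condition. arXiv:1807.07931.
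* **[FKR]** E. Feinberg, P. Kasyanov, J. Royset. Epi-convergence of expectation functions under varying measures and integrands. arXiv:2208.03805.
* **[H]** P. J. Huber. The behavior of maximum likelihood estimates under nonstandard conditions. *Proc. Fifth Berkeley Symp.* 1 (1967).
* **[HJ]** J. Hoffmann-Jørgensen. Sums of independent Banach space valued random variables. *Studia Math.* 52 (1974).
* **[N]** S. V. Nagaev. On necessary and sufficient conditions for the strong law of large numbers. *Theory Probab. Appl.* 17 (1972).
* **[P]** M. D. Perlman. On the strong consistency of approximate maximum likelihood estimators. *Proc. Sixth Berkeley Symp.* 1 (1972).
* **[RS]** M. Reverbel, J. Segers. Unrestricted conditional maximum likelihood estimation for a Fréchet regression model. arXiv:2609.14607 (2026).
* **[W]** A. Wald. Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20 (1949).
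* **[ZS]** L. Zhang, B. Shaby. Uniqueness and global optimality of the maximum likelihood estimator for the generalized extreme value distribution. arXiv:2008.06400.
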